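\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\Peq}{\overline{\mathcal{P}}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{A short proof of the $k$-shape branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Lapointe, Morse and Shimozono proved that the coefficients in the
expansion of a $(k-1)$-Schur function into $k$-Schur functions count
equivalence classes of paths in the poset of $k$-shapes. We give a short
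proof. We represent $k$-shapes by affine permutations of period $2k$ whose
entries have two colours. Moves in the poset become the Bruhat covers that
exchange entries of the same colour. The rule then follows from the lifting
property of Bruhat order and the Pieri rule that defines $k$-Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$k$-Schur functions and branching coefficients}

The $k$-Schur functions originate in work of Lapointe, Lascoux and Morse on
Macdonald polynomials \cite{LLM}. We are concerned with their ungraded version
\cite{LM}, which represents the Schubert basis in the homology of the affine
Grassmannian \cite{Lam}.

Let $\Core^N$ be the set of $N$-cores, on which the affine symmetric group
$\tilde S_N$ acts. For $1\le r<N$, call $\mu'/\mu$ a \emph{weak $r$-strip} of
$N$-cores if $\mu'$ is obtained from $\mu$ by a cyclically decreasing product
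of $r$ simple reflections, each of which adds cells. (We spell this out in
\S\ref{SS:cores}.) The functions $s^{(N-1)}_\mu$, $\mu\in\Core^N$, form a basis
of $\Z[h_1,\dots,h_{N-1}]$ and are characterized by the Pieri rule
\cite{LM,LLMS:ins}
\begin{equation}\label{E:pieri}
s^{(N-1)}_\emptyset=1,\qquad
h_r\,s^{(N-1)}_\mu=\sum_{\text{weak $r$-strips }\mu'/\mu}s^{(N-1)}_{\mu'} .
\end{equation}
Fix $k\ge2$. The \emph{branching coefficients} are defined by
\[
s^{(k-1)}_\mu=\sum_{\la\in\Core^{k+1}}b^{(k)}_{\mu\la}\,s^{(k)}_\la
\qquad(\mu\in\Core^k).
\]

\subsection{The branching rule}

Lam, Lapointe, Morse and Shimozono \cite{LLMS} constructed a poset of
partitions, the $k$-shapes, with the $(k+1)$-cores at the top and the $k$-cores
at the bottom. They also defined an equivalence relation on its paths. We
recall both in \S\ref{SS:moves}. Write $\Peq(\la,\mu)$ for the set of classes
of paths between $\la$ and $\mu$. Their main theorem is the following.

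\begin{theorem}\label{T:branch}
For all $\la\in\Core^{k+1}$ and $\mu\in\Core^k$ we have
$b^{(k)}_{\mu\la}=|\Peq(\la,\mu)|$.
\end{theorem}

We give a new proof, which rests on the next statement.

\begin{theorem}\label{T:bij}
Let $\la\in\Core^{k+1}$, $\mu\in\Core^k$ and $1\le r<k$. There is a bijection
\[
\bigsqcup_{\mu'}\Peq(\la,\mu')\longrightarrow\bigsqcup_{\la'}\Peq(\la',\mu),
\]
where $\mu'/\mu$ runs over weak $r$-strips of $k$-cores and $\la/\la'$ over
weak $r$-strips of $(k+1)$-cores.
\end{theorem}

To deduce Theorem~\ref{T:branch}, define a linear map
$\Phi:\Z[h_1,\dots,h_{k-1}]\to\Z[h_1,\dots,h_k]$ by
$\Phi(s^{(k-1)}_\mu)=\sum_\la|\Peq(\la,\mu)|\,s^{(k)}_\la$. Then $\Phi(1)=1$.
By \eqref{E:pieri} and Theorem~\ref{T:bij}, $\Phi$ commutes with
multiplication by $h_1,\dots,h_{k-1}$. Hence $\Phi$ is the inclusion.

\subsection{Two-coloured affine permutations}

On the abacus of a core, each runner carries beads up to some point and holes
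after it. We separate the two roles, using $k$ runners for beads and $k$ others
for holes. This represents a $k$-shape by several affine permutations of period
$2k$. Row moves and column moves become Bruhat covers that exchange two beads or
two holes.

A strip is then described by beads jumping over neighbouring entries. One
rule carries such a description across any cover, of either colour. This
replaces the compatibility conditions, perfections and commuting cubes that
occupy most of \cite{LLMS}. The inverse construction is the mirror image of the
forward one.

\subsection{Connection with earlier work}

The plan of transporting strips along paths, by a pushout and an inverse
pullback, is that of \cite{LLMS}, which to our knowledge contains the only
earlier proof of Theorem~\ref{T:branch}. We use none of its results. One short
argument, Step~1 in \S\ref{SS:proofmoves}, is adapted from it. Commuting weak
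strips with Bruhat covers is the idea behind affine insertion \cite{LLMS:ins},
and Lemma~\ref{L:lift} is a case of the usual lifting property \cite{BB}.

Positivity of the branching coefficients also has a geometric proof
\cite{Lam:pos}. Blasiak, Morse, Pun and Summers \cite{BMPS} found a different
branching rule, in terms of strong tableaux, that covers the graded case. The
graded refinement of Theorem~\ref{T:branch} conjectured in \cite{LLMS} (see also
\cite{LP}) is not treated here, nor are the $k$-shape functions of \cite{LLMS},
which we do not need. Irreducible $k$-shapes have been encoded by surjective
pistols and counted by Genocchi numbers \cite{HM,Big}. Our minimal words
resemble the cycles with only even-odd drops, which these numbers also count
\cite{LY}.

\subsection{Outline}

In \S\ref{S:poset} we translate shapes and moves into words and flips, and in
\S\ref{S:equiv} we translate the equivalence relation. Our version of strips is
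introduced in \S\ref{S:sweeps}, and Theorem~\ref{T:bij} is proved in
\S\ref{S:pull}.

Besides \eqref{E:pieri} and Newman's diamond lemma, we use two standard facts
about Bruhat order on $\tilde S_n$.
\begin{enumerate}
\item[(B1)] For $i<j$ incongruent modulo $n$, the element $wt_{ij}$ covers $w$
if and only if $w(i)<w(j)$ and no $z$ with $i<z<j$ has $w(i)<w(z)<w(j)$
\cite[\S2.3]{LLMS:ins}.
\item[(B2)] Intervals in a parabolic quotient are graded by length and
shellable \cite{BW}. Thus any two maximal chains of such an interval are
connected by changing one element at a time.
\end{enumerate}

\section{The $k$-shape poset}\label{S:poset}

\subsection{Shapes, moves and diamonds}\label{SS:moves}

The definitions in this subsection are those of \cite{LLMS}. Diagrams are drawn
in the French way. The \emph{boundary} $\partial\la$ of a partition $\la$
consists of its cells of hook length at most $k$. The \emph{length} of a row or
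column always means its number of boundary cells. These lengths form sequences
$\rs(\la)$ and $\cs(\la)$, and $\la$ is a \emph{$k$-shape} when both are weakly
decreasing.

A \emph{string} is a skew shape with cells $a_1,\dots,a_\ell$, each lying below
the previous one and $k$ or $k+1$ diagonals away from it. Let $b_d$ be the cell
in the column of $a_d$ and the row of $a_{d+1}$. Adding the string expels
$b_1,\dots,b_{\ell-1}$ from the boundary. It may also expel a cell $b_0$ of
hook length $k$ in the row of $a_1$, and a cell $b_\ell$ of hook length $k$ in
the column of $a_\ell$. Any other cell whose hook grows lies left of or below
some $b_d$ with $0<d<\ell$, and already had hook length at least $k+1$. The
string has \emph{row type} if it expels $b_0$ but not $b_\ell$, or equivalently
if it preserves $\rs$. It then shortens the column of $b_0$ and lengthens the
column of $a_\ell$.

A \emph{row move} of rank $r$ and length $\ell$ is a skew shape $\nu/\la$ of
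$k$-shapes built by successively adding row-type strings $s_1,\dots,s_r$ with
$\ell$ cells each, subject to three conditions:
\begin{itemize}
\item the strings are translates of one another;
\item their top cells lie in consecutive columns, from left to right;
\item the columns they shorten have equal lengths, as do the columns they
lengthen, each measured when its string is added.
\end{itemize}
A \emph{column move} is the transpose of a row move. A row move preserves $\rs$
and strictly lowers $\cs$ in dominance order, and symmetrically for a column
move. The \emph{charge} of a row move is $0$, and that of a column move is its
number of cells.

A \emph{path} is a sequence of moves. We always read paths in the direction
that \emph{removes} cells, so a path representing a class in $\Peq(\la,\mu)$
starts at $\mu$ and ends at $\la$. A \emph{diamond} is a pair of paths of at
most two moves each, with the same ends and the same total charge. The relation
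$\equiv$ is generated by replacing one side of a diamond, occurring as a segment
of a path, by the other side.

\subsection{Words}

Put $n=2k$. A \emph{letter} $a$ consists of a \emph{label} in $\{1,\dots,n\}$
and a \emph{height} $h(a)\in\Z$. Its \emph{colour} is \emph{hole} if the label
is odd and \emph{bead} if it is even. The words \emph{higher} and \emph{lower}
refer to heights. We write $a\prec b$ to compare labels, and $[a,b]$ for the
interval of labels from that of $a$ to that of $b$. Letters with the same label
are \emph{copies} of each other.

\begin{definition}
A \emph{word} is an arrangement of all the letters at the positions $z\in\Z$,
taken up to shift, such that
\begin{enumerate}
\item moving $n$ places to the right keeps the label and lowers the height by
one;
\item letters of equal height appear in increasing order of label.
\end{enumerate}
\end{definition}

Every operation on a word is applied to all copies at once. Comparing the copies
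of height $0$ gives
\begin{equation}\label{E:order}
h(a)\le h(b)\iff a\prec b,\qquad
\text{if $a$ precedes $b$ by fewer than $n$ places.}
\end{equation}
Replace each letter by its label minus $n$ times its height. This identifies
words with the minimal coset representatives for $S_n\backslash\tilde S_n$. The
Coxeter length $\inv(p)$ of a word $p$ counts, up to copies, the pairs in which
a letter precedes a higher one.

The \emph{edge sequence} of a partition records its border from top left to
bottom right, with a bead for each vertical step and a hole for each horizontal
step. Holes correspond to columns and beads to rows. A cell is a pair consisting
of a hole and a later bead, and its hook length is their distance in the
sequence. The distance between two holes is the number of diagonals separating
the top cells of their columns.

Call a hole of a word \emph{visible} if its height is at most $0$, and a bead
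\emph{visible} if its height is positive. The visible letters of $p$ form the
edge sequence of a partition $\sh(p)$, the \emph{shape} of $p$. Let
\[
y_1<x_1<y_2<\dots<y_k<x_k
\]
be the positions of the letters of height $0$, and put
\[
\alpha(z)=\#\{m:y_m<z\},\qquad \beta(z)=\#\{j:x_j\ge z\}.
\]
The \emph{window} $[z-n,z)$ contains $\alpha(z)$ visible holes and $\beta(z)$
visible beads. The total is $k+1$ if the first letter of height $0$ at or after
$z$ is a bead, and is $k$ otherwise.

\begin{lemma}\label{L:shape}
A cell of $\sh(p)$ with hole at $z$ and bead at $w$ lies in the boundary if and
only if $w<z+n$. Consequently its row has length $\alpha(w)$, its column has
length $\beta(z+n)$, and $\sh(p)$ is a $k$-shape.
\end{lemma}

\begin{proof}
The hook length is the number of visible letters in $[z,w)$. If $w<z+n$, then
$[z,w]$ lies in a window, so this number is at most $k$. If $w>z+n$, then
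$[z,w)$ contains a window and the visible hole at $z+n$, so the number is at
least $k+1$.
\end{proof}

Reversing a word and replacing each label $e$ by $n+1-e$ and each height $h$ by
$1-h$ transposes the shape. This symmetry exchanges the two colours, so
statements about rows imply their analogues for columns.

\subsection{Slides}

Adjacent letters $c\,d$ form a \emph{descent} if $h(c)<h(d)$. The descent is a
\emph{corner} if $c$ is a hole and $d$ is a bead. A \emph{slide} exchanges the
letters of a descent that is not a corner. By \eqref{E:order}, a slide never
exchanges a hole with a bead of larger label. A word is \emph{minimal} if no
slide starts at it, and \emph{maximal} if no slide ends at it. Thus
\begin{equation}\label{E:min}
\text{in a minimal word, the height rises only from a hole to a bead.}
\end{equation}

\begin{proposition}\label{P:slides}
Slides preserve the shape. Two words whose shapes have the same $\rs$ and $\cs$
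are connected by slides and inverse slides, and so have the same shape. The
words of a given shape are finite in number. Slides lead from each of them to a
unique minimal word, and inverse slides to a unique maximal word.
\end{proposition}

\begin{proof}
A visible hole is lower than a visible bead, so slides do not alter the edge
sequence.

Put $A_{jm}=\max(0,\lfloor(x_j-y_m)/n\rfloor)$. By Lemma~\ref{L:shape},
$\sum_jA_{jm}$ counts the rows of length at least $m$, and $\sum_mA_{jm}$ counts
the columns of length at least $k-j+1$. If a second word, with data $x',y',A'$,
has the same $\rs$ and $\cs$, it follows that
\[
\sum_{j,m}(A_{jm}-A'_{jm})\bigl((x_j-y_m)-(x'_j-y'_m)\bigr)=0 .
\]
Each term with $A_{jm}\ne A'_{jm}$ is positive, so $A=A'$. In particular
$x_k-y_1$ is bounded, which gives finiteness.

The matrix $A$ determines the relative order of any hole and any higher bead.
If the two words differ, some adjacent letters of the first occur in the
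opposite order in the second. They have different heights and are not a hole
and a higher bead. Exchanging them is therefore a slide or an inverse slide, and
it reduces the number of such disagreements, counted up to copies. This proves
connectedness.

Two slides at a word either commute or overlap in letters $c\,d\,e$ of
increasing heights. In the latter case $(c,e)$ is not a hole followed by a bead,
since otherwise $c\,d$ or $d\,e$ would be a corner. So both slides can be
continued by slides to $e\,d\,c$. Inverse slides behave in the same way, and
Newman's lemma finishes the proof.
\end{proof}

\subsection{Flips}

\begin{definition}
Let $a$ precede $b$ in a word, and let them have the same colour. Exchanging
them is a \emph{flip} $(a,b)$ if
\begin{enumerate}
\item[(F)] $a$ and $b$ are fewer than $n$ places apart, $h(a)<h(b)$, and every
letter between them is lower than $a$ or higher than $b$.
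\end{enumerate}
It is a \emph{row flip} if they are beads and a \emph{column flip} if they are
holes. Its \emph{length} is $h(b)-h(a)$. The \emph{rank} of a row flip is the
number of holes between $a$ and $b$ that are lower than $a$. The rank of a
column flip is the number of beads between them that are higher than $b$.
\end{definition}

By \eqref{E:order}, condition (F) is equivalent to
\begin{enumerate}
\item[(F$'$)] $a\prec b$, and no letter between them has its label in $[a,b]$.
\end{enumerate}
(If the heights were equal, the letter of that height with the label following
that of $a$ would lie between them.) A letter violating (F$'$) is said to
\emph{obstruct} the pair. We will also use that
\begin{equation}\label{E:copies}
\begin{gathered}
\text{the two copies of $b$ nearest to $b$ are not lower than $a$,}\\
\text{and the two copies of $a$ nearest to $a$ are not higher than $b$.}
\end{gathered}
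\end{equation}

A flip keeps the order of letters of equal height, so it produces a word. Flips
are exactly the Bruhat covers between words that exchange letters of one colour.
Indeed, (B1) applied to the shorter word says that no letter in between has
height from $h(a)$ to $h(b)$. This excludes the next copy of $b$, and so bounds
the distance.

\begin{lemma}\label{L:lift}
Let $(a,b)$ be a flip $p\to p'$. Let $s$ be a pair of adjacent positions holding
a descent of $p$ other than $a\,b$ and its copies. Then $s$ holds a descent of
$p'$ with the same colours, and $(a,b)$ is a flip $ps\to p's$.
\end{lemma}

\begin{proof}
This is clear if the descent involves no copy of $a$ or $b$. If it is $c\,a$ or
$c\,b$, then $c$ is lower than both $a$ and $b$. If it is $a\,c$ or $b\,c$, then
$c$ is higher than both. By \eqref{E:copies}, $c$ is not a copy of either. Both
assertions follow.
\end{proof}

\begin{proposition}\label{P:moves}\
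\begin{enumerate}
\item Let $p\to p'$ be a row flip of rank $r$ and length $\ell$, exchanging the
labels $2i<2j$. If $r=0$, the shape is unchanged. Otherwise $\sh(p)/\sh(p')$ is
a row move of rank $r$ and length $\ell$. In $\sh(p)$, the columns it shortens
have length $k-i$ and those it lengthens have length $k-j+1$.
\item If $p$ is minimal, every row move $\sh(p)/\la$ arises from a row flip
at $p$.
\end{enumerate}
The transposed statements hold for column moves.
\end{proposition}

By (1), the effect of a move on $\rs$ and $\cs$ determines the labels and the
rank of its flip. The number of cells then determines the length, and hence the
letters exchanged. By (2), every shape on a path starting at the shape of a word
is again the shape of a word. Cores have words (\S\ref{SS:cores}), so from now on
we consider only such shapes.

\begin{example}
Let $k=2$ and write heights as exponents. The word
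\[
\cdots\ 1^0\ 4^2\ 3^1\ 2^0\ 1^{-1}\ 4^1\ 3^0\ 2^{-1}\ \cdots
\]
is minimal and has shape $(2,1)$. The row flip $(2^0,4^1)$ leads to the shape
$(1,1)$, and the column flip $(1^{-1},3^0)$ leads to $(2)$. Correspondingly,
$h_1^2=s_{11}+s_2$.
\end{example}

\subsection{Proof of Proposition~\ref{P:moves}}\label{SS:proofmoves}

\emph{Part} (1). Take $a$ at $x_i$, so that $h(a)=0$ and $h(b)=\ell$. Let
$z_1<\dots<z_r$ be the positions of the holes counted by the rank. Translate the
segment from $a$ to $b$ by $dn$. For $d<0$ both of its ends are visible, and for
$d\ge\ell$ neither is. For $0\le d<\ell$ only the right end is visible, and the
visible letters inside form the same pattern for each such $d$. So the flip moves
$\ell$ beads of the edge sequence leftwards, each across the same pattern
containing $r$ holes. This settles the case $r=0$.

Let $\la^0=\sh(p')$. For $t\ge1$, obtain $\la^t$ by placing the moving beads at
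$z_t+dn+\frac12$, so that $\la^r=\sh(p)$. Then $s_t=\la^t/\la^{t-1}$ consists
of the top cells in $\sh(p)$ of the columns at $z_t+dn$, for $0\le d<\ell$.
Consecutive cells are a window apart, so $s_t$ is a string. Since the pattern
repeats, these strings are translates, and their top cells lie in consecutive
columns.

Each window of $\la^t$ has as many visible letters as it has in $p$ or in $p'$.
So the proof of Lemma~\ref{L:shape} applies to $\la^t$, and its row lengths are
given by $\alpha$. No letter between $a$ and $b$ has height from $0$ to $\ell$.
Hence $\alpha$ is constant on each of the $\ell$ segments, and $s_t$ has row
type. It shortens the column at $z_t-n$ to length $\beta(z_t)=k-i$. It lengthens
the column at $z_t+(\ell-1)n$ to length $\beta(z_t+\ell n)=k-j+1$.

\smallskip
\emph{Part} (2). Let $\nu=\sh(p)$, and let $s_t$ occupy the columns
$c_1+t<\dots<c_\ell+t$. The row and the column of its cell $b_0$ have lengths
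adding up to $k+1$. So $b_0$ lies in column $c_0+t$, with $c_0$ independent of
$t$. The $d$th cell of $s_t$ lies in a row of length $c_d-c_{d-1}$. Just after
$s_t$ is added, column $c_d+t$ has a length $g_d$ independent of $t$, for
$0\le d\le\ell$.

\smallskip
\emph{Step 1. We have $r\le c_1-c_0$, and the columns $c_d+t$ are distinct.}
If $r>c_1-c_0$, then $c_0+r=c_1+t$ for some $1\le t<r$. This column has length
$g_1$ after $s_t$, is not lengthened later, and is shortened by $s_r$. In $\nu$
it is then shorter than column $c_1+r$, which is impossible. As $\rs(\nu)$ is a
partition, we get $r\le c_1-c_0\le c_d-c_{d-1}$ for all $d\ge1$.

Hence the cells of the move are top cells of columns of $\nu$, and column
$c_d+t$ has length $g_d$ in $\nu$. Let $z_{d,t}$ be the position of its hole.
The interval $[z_{d-1,t},z_{d,t})$ contains at most $k+1$ visible letters, and
exactly $k$ when $d=1$.

\smallskip
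\emph{Step 2. We have $z_{d,t}=z_{d-1,t}+n$.}
Put $z=z_{d-1,t}+n$ and $z'=z_{d,t}$, and let $w$ be the position of the first
visible bead after $z'$. The cell $(z-n,w)$ has been expelled from the boundary,
so $z<w$. The intervals $[z-n,z)$ and $[z-n,z')$ contain $\alpha(z)$ and
$c_d-c_{d-1}=\alpha(w)$ visible holes respectively.

Suppose $z\ne z'$. Then $z<z'$, and some $y_m$ lies in $(z,w)$. By
\eqref{E:min}, the first letter of nonnegative height after $z$ is a bead, and
it precedes $y_m$. If it is visible, it precedes $z'$ by the choice of $w$. If
it has height $0$, the window $[z-n,z)$ has $k+1$ visible letters. Counting also
the hole at $z$, we find in both cases at least $k+2$ visible letters in
$[z-n,z')$, a contradiction.

\smallskip
Write $z_t=z_{1,t}$ and $I_d=[z_1+dn,\,z_r+dn]$. Since $\beta(z_t+dn)=g_d$, no
bead of height $0$ lies in $I_d$ for $0\le d\le\ell$. For $0\le d<\ell$, the
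visible holes in $I_d$ are those at the positions $z_{d+1,t}$, so none has
height $0$.

Let $x_i$ be the last bead of height $0$ before $z_1$, and $x_j$ the first after
$z_r+\ell n$. They exist because $g_0<k$ and $g_\ell>0$. Then
\begin{equation}\label{E:nohole}
\text{no hole of negative height lies in $(x_i,z_1)$ or in $(z_r+\ell n,x_j)$.}
\end{equation}
Indeed, its previous copy would give a column of $\la$ of length $g_0$ left of
column $c_0+1$, or one of length $g_\ell$ right of column $c_\ell+r$. Then
$\cs(\la)$ would not be a partition.

\smallskip
\emph{Step 3. No letter of height $0$ lies in $[z_1+\ell n,x_j)$.}
The only candidate is the hole at $y_j$. Suppose it lies there, and let $z$ be
the position of the last visible hole before it. By \eqref{E:nohole},
$z-n=z_{\ell,t}$ for some $t$. By \eqref{E:min}, the next visible letter after
$z$ is a bead, say at $w$. The window $[z-n,z)$ has $k$ visible letters, so the
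cell $(z-n,w)$ has hook length $k+1$ in $\nu$. Its column has one cell fewer in
$\la$, so it belongs to $\partial\la$. But the move expels no cell from column
$c_\ell+t$.

\smallskip
\emph{Step 4. The beads at $x_i$ and $x_j-\ell n$ form a flip.}
Their heights are $0$ and $\ell$. We have shown that no letter of $I_0$ has
height from $0$ to $\ell$.

Since $[z_1-n,z_1)$ has $k$ visible letters, $\alpha(z_1)=i$, and no letter in
$(x_i,z_1)$ has height $0$. By \eqref{E:min} and \eqref{E:nohole}, all letters
there are beads of negative height. Likewise, Step~3, \eqref{E:min} and
\eqref{E:nohole} show that all letters in $(z_r+\ell n,x_j)$ have positive
height. So those in $(z_r,x_j-\ell n)$ have height greater than $\ell$.

Thus $z_1,\dots,z_r$ are the first $r$ visible holes after $x_i$. From
$r\le c_1-c_0=\alpha(z_1)=i\le\alpha(x_i+n)$ we get $z_r<x_i+n$. The letter at
$x_i+n$ has height $-1$, so it lies beyond $x_j-\ell n$. This verifies (F). By
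Part~(1), the flip removes exactly the cells of the given move. \qed

\section{Equivalence of paths}\label{S:equiv}

\subsection{Chains of flips}

A \emph{chain} is a sequence of flips. Its \emph{trace} is the path formed by
the corresponding moves, flips of rank $0$ being ignored. Let $\sim$ be the
relation on paths generated by replacing a segment that is the trace of a chain
by the trace of another chain between the same two words.

\begin{proposition}\label{P:equiv}
The relations $\sim$ and $\equiv$ coincide.
\end{proposition}

\begin{remark}\label{R:minimal}
In generating $\sim$ it suffices to use chains that start at a minimal word. To
see this, take two chains from $p$ to $p'$ and a slide $s$ at $p$. Push $s$ along
each chain by Lemma~\ref{L:lift}. Either it meets the flip at $s$, giving a chain
from $ps$ to $p'$, or it gives a chain from $ps$ to $p's$. The traces are
unchanged. If the two new chains end differently, then $p'\to p's$ is a flip of
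rank $0$, which we append to the chain ending at $p'$.
\end{remark}

We prove Proposition~\ref{P:equiv} from two lemmas, whose proofs are given in
\S\ref{SS:mixed} and \S\ref{SS:row}.

\begin{lemma}\label{L:mixed}
Suppose one side of a diamond is a row move followed by a column move, and the
other is a column move followed by a row move. Then the sides are related
by $\sim$.
\end{lemma}

\begin{lemma}\label{L:row}
Any two paths of row moves with the same ends are related by $\sim$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:equiv}]
Consider two consecutive flips and another pair of Bruhat covers with the same
ends. Their product changes the letters of two, three or four labels. In the
first two cases these labels have one colour, and the other pair involves the
same labels. In the last case the other pair consists of the same two
exchanges. So the other pair also consists of flips.

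The two traces form a diamond. If all the flips have one colour, the charge is
determined by the ends. Otherwise the two column flips have the same length, and
they have the same rank because they have the same effect on $\rs$. By (B2),
chains with the same ends therefore have traces related by $\equiv$.

Conversely, take a diamond. Comparing $\rs$ and $\cs$ at its ends shows that its
sides use the same types of move. If there is one type, apply Lemma~\ref{L:row}
or its transpose. If both types occur in the same order, the middle shapes agree
by Proposition~\ref{P:slides}. The remaining case is Lemma~\ref{L:mixed}.
\end{proof}

\subsection{Proof of Lemma~\ref{L:mixed}}\label{SS:mixed}

Let $p$ be the minimal word of the initial shape. The two sides begin with a row
flip $(a,b):p\to p_1$ and a column flip $(c,d):p\to p_2$. The column move on the
first side is a flip at the minimal word of $\sh(p_1)$. It has the same charge
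and the same effect on $\rs$ as $p\to p_2$. So it also exchanges $c$ and $d$,
and it has the same rank.

We claim that $(c,d)$ is already a flip at $p_1$. If not, then after choosing
suitable copies it is obstructed there by $a$ or by $b$.

Suppose $a$ obstructs. In $p$ its place was held by $b$, so $d\prec b$, and no
copy of $a$ lay between $c$ and $d$. Hence the number of beads between $c$ and
$d$ with label larger than that of $d$ is smaller in $p_1$ than in $p$. Slides
preserve this number, which contradicts the equality of ranks.

Suppose $b$ obstructs. Then the letters occur in $p$ in the order $c,a,d,b$, and
$a\prec c\prec b\prec d$. No letter between $a$ and $d$ has its label in
$[a,d]$. So the segment from $a$ to $d$ contains adjacent letters $u\,v$ with
$u\preceq a$ and $d\preceq v$. These labels are not consecutive, so $u\,v$ is a
descent by \eqref{E:order}. Since $p$ is minimal, it is a corner. In $p_1$ we now
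have the order $c,b,u,v,d$. Any two neighbours in this list are a hole and a
bead of larger label, so slides preserve the order. Thus $b$ also obstructs in
the minimal word, a contradiction.

We obtain a chain $p\to p_1\to p_3$, whose trace is the first side by
Lemma~\ref{L:lift}. The word $p_3$ arises from $p_2$ by exchanging $a$ and $b$,
and $\inv(p_3)=\inv(p_2)-1$. So $p\to p_2\to p_3$ is a chain too, and its trace
is the second side. \qed

\subsection{Proof of Lemma~\ref{L:row}}\label{SS:row}

To \emph{settle} a word, perform slides $c\,d\to d\,c$ with $d$ a hole for as
long as possible. The result is unique, as in Proposition~\ref{P:slides}. During
settling the beads keep their order, and a hole passes a bead only leftwards and
only if the bead has smaller label.

A \emph{row sequence} starts at a settled word and repeatedly makes a row flip
and settles. The slides at a settled word are row flips of rank $0$. Hence any
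path of row moves is the trace of a row sequence between the minimal words of
its ends.

By Lemma~\ref{L:lift}, row flips commute with settling. This permits the
following substitution. Suppose two consecutive flips of a row sequence can be
made without settling in between, and two other row flips lead to the same word.
Then we may use those instead, without changing the $\sim$-class of the trace.

We show by induction on $\inv(p)$ that all row sequences from $p$ to $p'$ have
related traces. Number the beads of $p$ consecutively. A flip exchanges the
numbers of two beads, and settling keeps them. The changes in number sum to zero
over the labels, so the final numbers depend only on $p'$. The flipped bead of
least label moves only to the right. It is therefore the bead of least label
whose number changes, and is the same for all the sequences. Call it $e$. (If no
number changes, all the sequences are empty.)

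\smallskip
\emph{Step 1. The flips that move $e$ can be brought to the front.}
Suppose a flip $(a,b):q\to q'$ with $e\prec a$ is followed, after settling, by a
flip $(e,g)$.

First, $(e,g)$ is already a flip at $q'$. An obstructing letter would be a hole
that passes $e$ during settling. The beads between $e$ and this hole would have
labels smaller than that of the hole and outside $[e,g]$, hence smaller than
that of $e$. So the segment from $e$ to the hole would be the same in $q$. Its
first letter higher than $e$ would be a hole, and $q$ would not be settled.

Next we find a flip $(e,g')$ at $q$. If $g$ is not a copy of $a$ or $b$, take
$g'=g$. Only copies of $a$ or $b$ could obstruct. If $b$ did, then $a$ would
obstruct in $q'$. If $a$ did, then $g\prec b$ and $g$ would lie between $a$ and
$b$, obstructing $(a,b)$.

If $g$ is $a$ or $b$, let $g'$ be the first of $a,b$ to the right of $e$ in $q$.
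When $g'=a$, the letters between $e$ and $g'$ also lie between $e$ and $g$ in
$q'$, so they avoid $[e,a]$. When $g'=b$, we have $g=a$, and those letters avoid
both $[e,a]$ and $[a,b]$.

In every case, the result of $(e,g')$ differs from the result of the two given
flips by an exchange of beads, and it has one more inversion. That exchange is a
flip, so we may substitute. Each substitution moves a flip of $e$ to an earlier
place in a sequence of fixed length, so the process ends.

\smallskip
\emph{Step 2. The first flip can be made the same in all sequences.}
Among the row sequences from $p$ to $p'$ that begin with a flip $(e,f)$, choose
one with $f$ furthest to the right. Take any sequence whose flips of $e$ come
first, say $(e,g_1),(e,g_2),\dots$. Since $e$ must reach the number of $f$, there
is a first $m$ such that $g_m$ is $f$ or lies beyond $f$. Then $g_m\preceq f$,
for otherwise $f$ would obstruct. Until the $m$th flip, no letter between $e$
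and $f$ has its label in $[e,f]$, since any new letter there is a hole that has
passed $f$.

Suppose $m>1$, and let $q\to q'$ be the flip $(e,g_{m-1})$. In $q'$, no letter
between $f$ and $g_m$ has its label in $[e,g_m]$, because such a letter could not
pass $f$ during settling. So $(e,g_m)$ is a flip at $q'$.

At $q$, the pair $(e,g_m)$ could then be obstructed only by the next copy of
$e$. In that case a hole with the label following that of $e$ would also lie
between $e$ and $g_m$, which we have excluded. So $(e,g_m)$ is a flip at $q$.
Following it by the exchange of $g_m$ and $g_{m-1}$ gives the same word as the
two original flips. Counting inversions shows that this exchange is a flip, so we
may substitute.

Repeating this makes $(e,g_m)$ the first flip, and then $g_m=f$ by the choice of
$f$. The induction hypothesis applies to the rest of the sequence. \qed

\section{Sweeps}\label{S:sweeps}

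\subsection{Sweeps and steps}

\begin{definition}
A \emph{sweep} $S$ is a word $S^+$ with an $n$-periodic division of its positions
into intervals of two kinds. A \emph{wall} is a single hole. A \emph{block} ends
in a bead, its \emph{leader}, which is higher than the other letters of the
block. We require that there be a wall, so blocks have fewer than $n$ letters.
The \emph{size} of $S$ is the number of holes per period that are not walls.

We call $S^+$ the \emph{outer word}. The \emph{inner word} $S^-$ is obtained by
moving each leader to the front of its block.
\end{definition}

There are four kinds of \emph{step} from one sweep to another. We describe them
on the outer word, with brackets around blocks and with $u,v$ standing for
possibly empty segments.
\begin{description}
\item[Exchange] If $(a,b)$ is a flip of $S^+$ and $b$ does not lead a block
containing $a$, exchange $a$ and $b$ and keep the intervals.
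\item[Split] If $(a,b)$ is a flip of $S^+$ and $b$ leads a block containing $a$,
replace $[u\,a\,v\,b]$ by $[u\,b][v\,a]$.
\item[Merge] If $h(a)<h(b)$, replace adjacent blocks $[u\,a][v\,b]$ by
$[u\,a\,v\,b]$.
\item[Shift] Let a bead $c$ be followed by a higher hole $d$. If they lie in one
block, exchange them. If $d$ is a wall, replace $[u\,c]\,d$ by $d\,[u\,c]$.
\end{description}
Thus every flip of $S^+$ has a unique \emph{lift}, which is an exchange or a
split.

\begin{lemma}\label{L:steps}
Each step produces a sweep of the same size. An exchange is a flip on both words.
A split is a flip on $S^+$ and fixes $S^-$, while a merge is a flip on $S^-$ and
fixes $S^+$. These three steps keep the positions of the walls. A shift acts by
slides on both words.
\end{lemma}

\begin{proof}
In a split, the letters of $v$ are lower than $b$, and hence lower than $a$. The
inner segment stays $b\,u\,a\,v$. A merge changes the inner segment
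$a\,u\,b\,v$ to $b\,u\,a\,v$, which is a flip. In a shift, a hole moves left past
lower letters.

Consider an exchange. Suppose $a$ lies in a block with leader $c\ne a$. Then
either $c$ lies between $a$ and $b$, or the block contains $b$. In both cases $c$
is higher than $b$. If $b$ is a leader, the rest of its block lies between $a$
and $b$, and so is lower than $a$. Hence the result is a sweep.

In passing from $S^+$ to $S^-$, letters can come between $a$ and $b$ in two ways.
They may belong to a block led by $a$, and then they are lower than $a$. Or the
letter is the leader of the block containing $b$, and then it is higher than $b$.
By \eqref{E:copies}, none of these is a copy of $a$ or $b$. So (F) holds
in $S^-$.
\end{proof}

A \emph{run} is a sequence of steps. By Lemma~\ref{L:steps} and
Proposition~\ref{P:moves}, the shapes of its outer words and of its inner words
form two paths, its \emph{outer trace} and its \emph{inner trace}. Every step
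lowers $\inv(S^+)+\inv(S^-)$, so no run returns to its start.

\begin{remark}\label{R:merged}
A sweep admitting no merge is determined by its outer word and its walls. Indeed,
its leaders are the letters other than walls that have no higher letter to their
right before the next wall.
\end{remark}

Call a step \emph{quiet} if it is a merge, a shift, or the lift of a flip of
adjacent letters. Quiet steps preserve the outer shape. A sweep is
\emph{terminal} if it admits no quiet step.

\begin{lemma}\label{L:terminal}
A sweep $S$ is terminal if and only if $S^+$ is minimal and $S$ admits no merge.
\end{lemma}

\begin{proof}
Every quiet step other than a merge requires a descent of $S^+$ that is not a
corner. Conversely, let $c\,d$ be such a descent. If the colours agree, it is a
flip, and its lift is quiet. Otherwise $c$ is a bead and $d$ is a hole. There is
then a shift, unless $c$ ends one block and $d$ begins the next. In that case the
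two blocks can be merged.
\end{proof}

\subsection{The mirror symmetry}\label{SS:mirror}

Read all words from right to left, reverse all arrows, and interchange $S^+$ with
$S^-$. This takes sweeps to sweeps, slides to slides, and flips, defined by (F),
to flips. It interchanges minimal and maximal words. It also interchanges splits
and merges, and preserves exchanges and shifts.

Mirrored words differ from words in two respects: the heights of copies increase
to the right, and the labels at equal height decrease. Neither convention is used
in Lemmas~\ref{L:lift}, \ref{L:steps} and \ref{L:terminal}, in
Remarks~\ref{R:minimal} and \ref{R:merged}, or in \S\ref{SS:pull} below. Note
that \eqref{E:copies} holds for the copies on both sides.

The other inputs to \S\ref{SS:pull} are Propositions~\ref{P:slides},
\ref{P:moves} and \ref{P:equiv}. The first and last are symmetric as stated. By
the mirror image of Lemma~\ref{L:lift}, every move also arises from a unique flip
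\emph{ending} at a maximal word. So all the results just listed have mirror
images.

Call a sweep \emph{initial} if its mirror image is terminal. By
Lemma~\ref{L:terminal}, this means that $S^-$ is maximal and no block is
immediately followed by a block with a lower leader.

\subsection{Sweeps for cores}\label{SS:cores}

In the edge sequence of an $N$-core, each residue class modulo $N$ consists of
beads followed by holes. Give the first hole of each class height $0$, and let
heights drop by one every $N$ entries. Order the classes by the positions of
their first holes.

A simple reflection periodically exchanges two adjacent entries, and it adds
cells exactly when the first is higher than the second. A weak $r$-strip is
therefore given by a periodic division of the entries into $N-r$ intervals per
period, with the first entry of each interval higher than the others. The larger
core is obtained by moving each first entry to the end of its interval.

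\begin{proposition}\label{P:cores}
Every $\mu\in\Core^k$ and every $\la\in\Core^{k+1}$ is the shape of a word. Let
$1\le r<k$.
\begin{enumerate}
\item The initial sweeps of size $r$ with inner shape $\mu$ correspond
bijectively to the weak $r$-strips $\mu'/\mu$, with $\mu'$ the outer shape.
\item The terminal sweeps of size $r$ with outer shape $\la$ correspond
bijectively to the weak $r$-strips $\la/\la'$, with $\la'$ the inner shape.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Number the classes of $\mu$ by $1,\dots,k$. Replace each entry of class $m$
by the hole $2m-1$ followed by the bead $2m$, both with the height of the entry.
This is a word of shape $\mu$. The height drops only from a bead to a hole, so it
is the maximal word.

Take an initial sweep with this inner word. If the hole of an entry is a wall,
then its bead begins a block and is a leader. If the hole lies in a block, the
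leader of that block is higher than the bead, so the bead cannot begin a new
block. Cutting before each wall thus divides the entries into $k-r$ intervals per
period, each with its first entry higher than the others. Conversely, every such
division gives an initial sweep. In its outer word, inverse slides move each wall
to the right until it rejoins its bead. This produces the word of $\mu'$.

(2) Number the classes of $\la$ by $0,\dots,k$. Replace each entry of class $j$
by the bead $2j$ followed by the hole $2j+1$, omitting the labels $0$ and $n+1$.
The beads lost from the edge sequence precede all holes, and the holes lost
follow all beads. So this is a word of shape $\la$. By \eqref{E:order}, no
descent begins with the label $n$ or ends with the label $1$. Hence every descent
is a corner, and the word is minimal.

Take a terminal sweep with this outer word. As in (1), the bead of an entry of
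class $j$, for $0<j<k$, is a leader exactly when its hole is a wall. A bead
labelled $n$ is always a leader, by \eqref{E:order}. Cut after each wall and
after each bead labelled $n$. This divides the entries into $k+1-r$ intervals per
period, each with its last entry higher than the others.

Conversely, such a division gives a sweep with $k-r$ walls per period. Two of its
blocks are adjacent only after a bead labelled $n$, where \eqref{E:order} rules
out a merge. So the sweep is terminal. In its inner word, slides move each wall
to the left until it rejoins its bead. This produces the word of $\la'$.
\end{proof}

\section{Pullbacks and pushouts}\label{S:pull}

\subsection{Pullbacks respect equivalence}\label{SS:pull}

\begin{proposition}\label{P:pull}
Let $S$ be a sweep and $\pi$ a path starting at $\sh(S^+)$. There is a run from
$S$ to a terminal sweep with outer trace $\pi$. Its last sweep and the class of
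its inner trace depend only on $S$ and the class of $\pi$.
\end{proposition}

The proof uses one local statement.

\begin{lemma}\label{L:square}
Let $S\to S_1$ be a quiet step and $S\to S_2$ any step. They extend to runs
ending at a common sweep, with equal outer traces and equivalent inner traces.
Moreover, the outer shape does not change after $S_2$.
\end{lemma}

\begin{proof}
Assume the steps are distinct, and suppose first that neither is a shift. If
both are lifts, Lemma~\ref{L:lift} completes their flips to a square of outer
words, and we lift the two new flips. If just one is a lift, we lift the same
flip after the other step, which is a merge. In all cases we reach two sweeps
with the same outer word and the same walls. Merge both as far as possible. By
Remark~\ref{R:merged}, the results agree. The inner words along the two runs form
chains with the same ends, so the inner traces are equivalent by
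Proposition~\ref{P:equiv}.

Now let one of the steps be a shift. We close the square using further shifts
and one step on the same letters as the other given step. Shifts change neither
shape, so both pairs of traces will be equal.
\begin{itemize}
\item Two shifts commute.
\item A shift commutes with an exchange, by Lemma~\ref{L:lift} applied to each of
its slides. None of these slides exchanges the two flipped letters, since the
leader $c$ obstructs a flip between the wall $d$ and a hole of its block.
\item A shift inside a block commutes with a merge. It also commutes with a
split, since the letters of $v$ in a split are lower than $a$.
\item The shift of a wall past a block commutes with splits and merges of other
blocks. If the block itself is split, or is merged with the preceding one, the
wall is higher than both leaders. Passing the single block then corresponds to
passing the two blocks in turn.\qedhere
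\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:pull}]
Make quiet steps until the sweep is terminal. Its outer word is then minimal, so
the first move of $\pi$ is a flip of that word. Lift this flip and repeat. This
proves existence.

Call the last sweep of such a run, together with the class of its inner trace,
the \emph{outcome}. We first show that the outcome depends only on $S$ and $\pi$.
Finitely many sweeps have their outer shape on $\pi$, and there are no cycles. So
by induction we may assume the claim after any first step.

Suppose $S$ is terminal. Then $S^+$ has the fewest inversions among the words of
its shape, so every flip of $S^+$ changes the shape. Hence the run is empty if
$\pi$ is empty, and otherwise its first step is determined by the first move of
$\pi$. Induction applies.

If $S$ is not terminal, fix a quiet step $S\to S_1$. Consider any run beginning
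with a step $S\to S_2$. By induction at $S_2$, we may assume that it continues as
in Lemma~\ref{L:square}. That lemma then gives a run through $S_1$ with the same
outer trace and outcome. By induction at $S_1$, all such runs have the same
outcome.

It remains to change $\pi$ within its class. By Proposition~\ref{P:equiv} and
Remark~\ref{R:minimal}, we may suppose that two paths differ in a segment given
by two chains with the same ends, starting at a minimal word $p$. Follow the
common initial segment to a terminal sweep. Its outer word is $p$. From there
lift each chain, and then merge as far as possible. By Remark~\ref{R:merged}, the
two runs reach the same sweep. Their inner words form chains with the same ends,
so their inner traces are equivalent. Finish both runs in the same way.
\end{proof}

The mirror image of Proposition~\ref{P:pull} is the pushout.

\begin{proposition}\label{P:push}
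Let $T$ be a sweep and $\rho$ a path ending at $\sh(T^-)$. There is a run from an
initial sweep to $T$ with inner trace $\rho$. Its first sweep and the class of
its outer trace depend only on $T$ and the class of $\rho$. \qed
\end{proposition}

\subsection{Proof of Theorem~\ref{T:bij}}

Consider all runs of sweeps of size $r$ that start at an initial sweep $S$ with
inner shape $\mu$ and end at a terminal sweep $T$ with outer shape $\la$. Such a
run has an outer trace $\pi$ and an inner trace $\rho$. It therefore gives two
pairs,
\[
(S,[\pi])\ \text{ with }[\pi]\in\Peq(\la,\sh(S^+)),\qquad
(T,[\rho])\ \text{ with }[\rho]\in\Peq(\sh(T^-),\mu).
\]
By Proposition~\ref{P:pull}, every pair of the first kind occurs and determines
the second. By Proposition~\ref{P:push}, every pair of the second kind occurs and
determines the first. So the two sets of pairs are in bijection.
Proposition~\ref{P:cores} identifies them with the two sides of
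Theorem~\ref{T:bij}. \qed

\begin{thebibliography}{99}

\bibitem{Big} A. Bigeni, \emph{A bijection between the irreducible $k$-shapes and
the surjective pistols of height $k-1$}, arXiv:1402.1383.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{Bruhat order of Coxeter groups and
shellability}, Adv. Math. \textbf{43} (1982), 87--100.

\bibitem{BMPS} J. Blasiak, J. Morse, A. Pun and D. Summers, \emph{Catalan
functions and $k$-Schur positivity}, J. Amer. Math. Soc. \textbf{32} (2019),
921--963.

\bibitem{HM} F. Hivert and O. Mallet, \emph{Combinatorics of $k$-shapes and
Genocchi numbers}, FPSAC 2011, DMTCS Proceedings, vol. AO.

\bibitem{Lam} T. Lam, \emph{Schubert polynomials for the affine Grassmannian},
J. Amer. Math. Soc. \textbf{21} (2008), 259--281.

\bibitem{Lam:pos} T. Lam, \emph{Affine Schubert classes, Schur positivity, and
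combinatorial Hopf algebras}, Bull. Lond. Math. Soc. \textbf{43} (2011),
328--334.

\bibitem{LLMS:ins} T. Lam, L. Lapointe, J. Morse and M. Shimozono, \emph{Affine
insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc.
\textbf{208} (2010), no. 977; arXiv:math/0609110.

\bibitem{LLMS} T. Lam, L. Lapointe, J. Morse and M. Shimozono, \emph{$k$-shape
poset and branching of $k$-Schur functions}, arXiv:1007.5334; published in Mem.
Amer. Math. Soc. \textbf{223} (2013), no. 1050.

\bibitem{LLM} L. Lapointe, A. Lascoux and J. Morse, \emph{Tableau atoms and a new
Macdonald positivity conjecture}, Duke Math. J. \textbf{116} (2003), 103--146.

\bibitem{LM} L. Lapointe and J. Morse, \emph{A $k$-tableau characterization of
$k$-Schur functions}, Adv. Math. \textbf{213} (2007), 183--204.

\bibitem{LP} L. Lapointe and M. E. Pinto, \emph{Charge on tableaux and the poset
of $k$-shapes}, arXiv:1305.2438.

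\bibitem{LY} Z. Lin and S. H. F. Yan, \emph{Cycles on a multiset with only
even-odd drops}, arXiv:2108.03790.

\end{thebibliography}

\end{document}
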